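\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\Hlie}{\mathfrak{h}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Oint}{\mathcal{O}_{\mathrm{int}}}
\newcommand{\ch}{\mathrm{ch}_q}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qb}[3]{\begin{bmatrix}#1\\#2\end{bmatrix}_{#3}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[The fusion theorem for quantum affinizations]
{A Short Proof of the Fusion Theorem for Quantum Affinizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hernandez proved that, for the quantum affinization of a symmetrizable quantum Kac-Moody algebra, a product of $q$-characters of integrable representations in the category $\Oc$ is the $q$-character of such a representation. We give a short self-contained proof. A shift identity for the affine quantum Serre relations shows, by counting powers of the deformation parameter, that the Drinfel'd coproduct preserves these relations. An explicit lattice in the deformed tensor product then specializes to the required module. The construction applies to any two modules of the category $\Oc$ and to every symmetrizable Cartan matrix. The same identity gives a short proof of the triangular decomposition.
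\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $q$ is a nonzero complex number of infinite multiplicative order.

Drinfel'd's loop presentation of quantum affine algebras \cite{Dr} makes sense for any symmetrizable Kac-Moody algebra $\Glie$. It defines the quantum affinization $\U_q(\hat{\Glie})$, which is a quantum toroidal algebra when $\Glie$ is affine. For $\Glie$ of finite type the $q$-characters of Frenkel-Reshetikhin \cite{FR} are multiplicative on tensor products. For general $\Glie$ the Drinfel'd-Jimbo coproduct is not available. The main theorem of Hernandez's paper \cite[Theorem 6.2]{H1} states that the product of $q$-characters is nevertheless a \emph{fusion product}: its structure constants on the simple integrable modules are non-negative integers.

The proof in \cite{H1} starts from a deformation $\Delta_u$ of the Drinfel'd new coproduct and meets two difficulties. The first is that $\Delta_u$ is only defined there on the algebra without Serre relations. These relations are recovered on simple modules from the long polynomial computations behind the triangular decomposition (\cite[Lemmas 3.6--3.11]{H1}). The second is that one cannot put $u=1$. This is handled with auxiliary categories over $\CC((u))$, a highest weight theory for them, and forms of their simple objects.

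Both points have been studied since. The compatibility of the coproduct with the Serre relations, known in finite and simply laced types \cite{DI,E,G} and conjectured in general in \cite{H1}, was proved by Damiani \cite{Da2} with exponentials of locally nilpotent derivations. Gautam and Toledano Laredo \cite{GTL} showed that these relations are automatic on integrable modules. Hernandez \cite{H2} proved that the action is rational in $u$ and constructed forms of cyclic modules; this is the work closest to ours. Other coproducts for which $q$-characters are multiplicative were obtained by Laurie \cite{La} for untwisted quantum toroidal algebras, using double affine braid groups, and by Negu\c{t} \cite{N} for general quantum loop algebras, using shuffle algebras.

We keep from \cite{H1} the map $\Delta_u$ and the idea of specializing a form, and from \cite{H2} the use of rationality. The simplification comes from two observations, one for each difficulty.

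1) Let $\sigma(a,y)$ be the Serre polynomial, of degree $s=1-C_{i,j}$ in $a$. The quadratic relations alone imply
$$\sigma(x_{i,0}^{\pm},x_{j,r}^{\pm})=\sigma(x_{i,n}^{\pm},x_{j,r-ns}^{\pm})\qquad(n\in\ZZ).$$
So each mixed term in the coproduct of this element is divisible by every power of $u$, and is zero.

2) Let $M=V\otimes W\otimes\CC[u^{\pm1}]$, and let $\U^{\pm}$ be generated by the $x^{\pm}_{i,r}$. Then
$$\U^-.\{v\in M\mid \U^+.v\subset M\}$$
is a lattice stable under the whole algebra. Its fiber at $u=1$ is the module we want.

As a result we need no combinatorial identity beyond the $q$-binomial theorem, no highest weight theory over $\CC((u))$ or $\CC(u)$, no cyclicity and no screening operators. The quantized Cartan matrix need not be invertible, and $V,W$ need not be integrable or of highest weight. No result of \cite{H1,H2,Da2} is assumed. We quote only textbook facts and the theorem of Chari-Pressley for $\U_q(\hat{sl_2})$. Dependences among the Drinfel'd relations are studied at length in \cite{Da1}, and we claim no priority for the elementary identity in 1) itself. We do not know of an earlier use of it for this purpose.

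The plan is as follows. Section \ref{bck} fixes notation. In section \ref{aff} we prove the shift identity (lemma \ref{shift}) and deduce the triangular decomposition. Sections \ref{int} and \ref{qcar} treat simple integrable modules and $q$-characters. In section \ref{fus} we prove the fusion theorem (theorem \ref{main}). The construction of the fusion module rests only on sections \ref{cur}, \ref{two} and \ref{fus}. Theorems \ref{tri} and \ref{class} serve only to label the simple modules as in \cite{H1}; we prove them so that the whole statement is independent of that paper.

\section{Background}\label{bck}

\subsection{Cartan matrix}
Let $C=(C_{i,j})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite, and let $d_i$ be positive integers such that $B_{i,j}=d_iC_{i,j}$ is symmetric. Fix a realization over $\QQ$, with linearly independent simple roots $\alpha_i\in\Hlie^*$ and coroots $\alpha_i^{\vee}\in\Hlie$ such that $\alpha_j(\alpha_i^{\vee})=C_{i,j}$ (see \cite{K}). We write $\mu\leq\lambda$ if $\lambda-\mu\in\sum_i\NN\alpha_i$, and $s_i(\mu)=\mu-\mu(\alpha_i^{\vee})\alpha_i$.

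A subset of $\Hlie^*$ is \emph{bounded above} if it lies in a finite union of sets $\{\mu\mid\mu\leq\lambda\}$. Such a subset has only finitely many elements above any given weight.

We fix a logarithm of $q$ to define its rational powers. We put $q_i=q^{d_i}$ and $[m]_q=(q^m-q^{-m})/(q-q^{-1})$.

\subsection{Rank one}\label{rk}
Let $t\in\CC^*$ have infinite order. For commuting $X,Y$, the $q$-binomial theorem reads
\begin{equation}\label{gauss}
\prod_{k=0}^{s-1}(Y-t^{2k+1-s}X)=\prod_{k=0}^{s-1}(t^{2k+1-s}Y-X)=\sum_{k=0}^s(-1)^k\qb{s}{k}{t}X^kY^{s-k}.
\end{equation}
The algebra $\U_t(sl_2)$ has generators $E,F,K^{\pm1}$, with $KE=t^2EK$, $KF=t^{-2}FK$ and $[E,F]=(K-K^{-1})/(t-t^{-1})$. We use three standard facts (\cite[chapters 2--4]{J}).

(a) If $y$ is a vector of a module with $Fy=0$ and $Ky=t^{1-s}y$, $s\geq1$, then $FE^sy=0$.

(b) An algebra receiving a morphism from $\U_t(sl_2)$ is a module for the adjoint action $K.y=KyK^{-1}$, $E.y=Ey-KyK^{-1}E$, $F.y=[F,y]K$.

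(c) If $K$ is diagonalizable and $E,F$ are locally nilpotent on a module, then the eigenvalues of $K$ lie in $\pm t^{\ZZ}$. For $n\geq0$, $F^n$ is injective on the eigenspaces for $\pm t^n$, and $E^n$ on those for $\pm t^{-n}$.

\section{Quantum affinization and triangular decomposition}\label{aff}

\subsection{Definition}

\begin{defi}
The quantum affinization $\U=\U_q(\hat{\Glie})$ is generated over $\CC$ by elements $x_{i,r}^{\pm}$ and by pairwise commuting elements $k_h$, $h_{i,m}$ ($i\in I$, $r\in\ZZ$, $h\in\Hlie$, $m\in\ZZ\setminus\{0\}$), subject to $k_hk_{h'}=k_{h+h'}$, $k_0=1$ and
\begin{gather}
k_hx_{j,r}^{\pm}k_{-h}=q^{\pm\alpha_j(h)}x_{j,r}^{\pm},\qquad
[h_{i,m},x_{j,r}^{\pm}]=\pm\frac{[mB_{i,j}]_q}{m}x_{j,r+m}^{\pm},\label{hx}\\
[x_{i,r}^+,x_{j,r'}^-]=\delta_{i,j}\frac{\phi_{i,r+r'}^+-\phi_{i,r+r'}^-}{q_i-q_i^{-1}},\label{pm}\\
x_{i,n+1}^{\pm}x_{j,r}^{\pm}-q^{\pm B_{i,j}}x_{j,r}^{\pm}x_{i,n+1}^{\pm}
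=q^{\pm B_{i,j}}x_{i,n}^{\pm}x_{j,r+1}^{\pm}-x_{j,r+1}^{\pm}x_{i,n}^{\pm},\label{quad}\\
\sum_{\pi\in\Sigma_s}\sum_{k=0}^s(-1)^k\qb{s}{k}{q_i}
x_{i,n_{\pi(1)}}^{\pm}\cdots x_{i,n_{\pi(k)}}^{\pm}x_{j,r}^{\pm}
x_{i,n_{\pi(k+1)}}^{\pm}\cdots x_{i,n_{\pi(s)}}^{\pm}=0.\label{serre}
\end{gather}
In the Serre relations \eqref{serre}, $i\neq j$, $s=1-C_{i,j}$ and $n_1,\dots,n_s\in\ZZ$. The $\phi^{\pm}_{i,r}$ are given by
$$\phi_i^{\pm}(z)=\sum_{r\in\ZZ}\phi_{i,r}^{\pm}z^r
=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{m\geq1}h_{i,\pm m}z^{\pm m}\Big),
\qquad k_i=k_{d_i\alpha_i^{\vee}}.$$
\end{defi}

Let $\tilde{\U}$ be the algebra defined in the same way without \eqref{serre}. Both algebras are graded by the root lattice. Let $\U^{\pm}\subset\U$ be the unital subalgebra generated by the $x_{i,r}^{\pm}$, and $\U^0$ the one generated by the $k_h,h_{i,m}$. Reordering words with \eqref{hx} and \eqref{pm} gives
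\begin{equation}\label{span}
\U^+\U^0=\U^0\U^+,\qquad \U=\U^-\U^0\U^+.
\end{equation}

\subsection{Relations between the currents}\label{cur}
Put $x_i^{\pm}(z)=\sum_rx_{i,r}^{\pm}z^r$ and $\delta(z)=\sum_{r\in\ZZ}z^r$. Relation \eqref{pm} reads
$$[x_i^+(z),x_j^-(w)]=\delta_{i,j}\,\delta(w/z)\,\frac{\phi_i^+(z)-\phi_i^-(z)}{q_i-q_i^{-1}}.$$
Let $g_{i,j}(z)=g_{j,i}(z)=(q^{B_{i,j}}-z)/(1-q^{B_{i,j}}z)\in\CC[[z]]$. Exponentiating \eqref{hx} gives
\begin{equation}\label{phix}
\begin{aligned}
\phi_i^+(z)x_j^{\pm}(w)&=g_{i,j}(z/w)^{\pm1}x_j^{\pm}(w)\phi_i^+(z),\\
\phi_i^-(z)x_j^{\pm}(w)&=g_{i,j}(w/z)^{\mp1}x_j^{\pm}(w)\phi_i^-(z).
\end{aligned}
\end{equation}
Hence the exchange relation
\begin{equation}\label{exch}
(w-q^{\pm B_{i,j}}z)\,\xi(z)\eta(w)=(q^{\pm B_{i,j}}w-z)\,\eta(w)\xi(z)
\end{equation}
holds for $(\xi,\eta)=(\phi_i^{\epsilon},x_j^{\pm})$, with either sign $\epsilon$. It is symmetric under $\xi(z)\leftrightarrow\eta(w)$, so it also holds for $(x_i^{\pm},\phi_j^{\epsilon})$. For $(x_i^{\pm},x_j^{\pm})$ it is relation \eqref{quad}.

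\subsection{Two lemmas on the Serre relations}\label{two}
We work in $\tilde{\U}$. Fix $i\neq j$ and a sign $\pm$, and let $s=1-C_{i,j}$. Denote the left side of \eqref{serre} by $S(n_1,\dots,n_s;r)$, and put
$$\sigma(a,y)=\sum_{k=0}^s(-1)^k\qb{s}{k}{q_i}a^kya^{s-k}.$$
Thus $S(0,\dots,0;r)=s!\,\sigma(x_{i,0}^{\pm},x_{j,r}^{\pm})$.

\begin{lem}[shift identity]\label{shift}
Let $(y_r)_{r\in\ZZ}$ be one of the sequences $(x_{j,r}^{\pm})$, $(\phi_{j,r}^+)$, $(\phi_{j,r}^-)$. For all $n,r\in\ZZ$,
$$\sigma(x_{i,0}^{\pm},y_r)=\sigma(x_{i,n}^{\pm},y_{r-ns}).$$
\end{lem}

\begin{proof}
Put $a=x_{i,n}^{\pm}$, $b=x_{i,n+1}^{\pm}$, $t=q_i^{\pm1}$ and $c_k=t^{2k+1-s}$. It is enough to show that $\sigma(a,y_{r+s})=\sigma(b,y_r)$. Consider the linear operators
$$A_k(y)=ya-c_k\,ay,\qquad A'_k(y)=c_k\,yb-by.$$
Formula \eqref{gauss}, applied to left and right multiplications, gives
\begin{equation}\label{fact}
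\sigma(a,y)=A_{s-1}\cdots A_0(y),\qquad \sigma(b,y)=A'_{s-1}\cdots A'_0(y).
\end{equation}
Relation \eqref{quad} with both nodes equal to $i$ and $r=n$ says that $ba=t^2ab$. It follows that $A_{k+1}A'_l=A'_{l+1}A_k$, since both sides send $y$ to
$$c_{k+1}\,aby-c_{k+1}c_l\,ayb-bya+c_{l+1}\,yab.$$
As $c_0=q^{\pm B_{i,j}}$, the coefficient of $z^{n+1}w^{r+1}$ in \eqref{exch} says that $A_0(y_{r+1})=A'_0(y_r)$. Therefore
$$A_k\cdots A_1A_0(y_{r+1})=A_k\cdots A_1A'_0(y_r)=A'_k\,A_{k-1}\cdots A_0(y_r).$$
Using this for $k=s-1,\dots,0$, we get $A_{s-1}\cdots A_0(y_{r+s})=A'_{s-1}\cdots A'_0(y_r)$.
\end{proof}

The next reduction is Levendorskii's \cite{Le}; see also \cite[section 2]{GTL} and \cite[section 9]{Da1}.

\begin{lem}\label{red}
Let $J\subset\tilde{\U}$ be a subspace stable under all the $\ad h_{i,m}$. If $J$ contains $\sigma(x_{i,0}^{\pm},x_{j,r}^{\pm})$ for every $r$, then it contains every $S(n_1,\dots,n_s;r)$.
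\end{lem}

\begin{proof}
$S$ is symmetric in $n_1,\dots,n_s$. Suppose that, for some $k<s$, all the elements $S(n_1,\dots,n_k,0,\dots,0;r)$ lie in $J$. By \eqref{hx}, the bracket of $h_{i,m}$ with one of them is a combination of elements of the same form, plus
$$\pm(s-k)\frac{[mB_{i,i}]_q}{m}\,S(n_1,\dots,n_k,m,0,\dots,0;r).$$
The scalar is nonzero, so we conclude by induction on $k$.
\end{proof}

\subsection{Triangular decomposition}

\begin{thm}[{\cite[Theorem 3.2]{H1}}]\label{tri}
Multiplication $\U^-\otimes\U^0\otimes\U^+\to\U$ is bijective. The algebra $\U^0$ is the polynomial ring in the $h_{i,m}$ over the group algebra of $\Hlie$, and $\U^{\pm}$ is presented by \eqref{quad} and \eqref{serre}.
\end{thm}

\begin{proof}
The frame of the proof is the usual one (\cite[chapter 4]{J}, \cite{H1}). First omit \eqref{quad} and \eqref{serre}, and read the other relations as rules which move the $x^-$ to the left and the $x^+$ to the right. The only overlap whose consistency is not immediate is $x_{i,r}^+h_{l,m}x_{j,r'}^-$. It is consistent because the right side of \eqref{pm} depends on $r,r'$ only through $r+r'$. By the diamond lemma \cite{B}, this algebra has a triangular decomposition with free outer factors.

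Now let $\mathcal{A}=\mathcal{A}^-\otimes\U^0\otimes\mathcal{A}^+$ be this algebra or a quotient of it. Let $X^{\pm}\subset\mathcal{A}^{\pm}$ be graded subspaces, stable under the $\ad h_{l,m}$, which commute with $\mathcal{A}^{\mp}$. If $J^{\pm}$ is the ideal of $\mathcal{A}^{\pm}$ generated by $X^{\pm}$, then $J^-\U^0\mathcal{A}^++\mathcal{A}^-\U^0J^+$ is a two-sided ideal, and the decomposition passes to the quotient. We apply this twice.

For the relations \eqref{quad}, take the bracket of the difference of the two sides of \eqref{exch} with a current $x_l^{\mp}$. In each resulting term one of the two currents is replaced by a multiple of $\phi_l^+-\phi_l^-$. The result is zero by the cases of \eqref{exch} which follow from \eqref{phix}. So $\tilde{\U}$ has a triangular decomposition.

For the relations \eqref{serre}, apply lemma \ref{red} to the centralizer of all the $x_{l,m}^{\mp}$ in $\tilde{\U}$. We have to show that $\sigma(x_{i,0}^{\pm},x_{j,r}^{\pm})$ commutes with $x_{l,m}^{\mp}$. This is clear if $l\neq i,j$.

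If $l=j$, the bracket is a combination of the two elements
$$\sigma(x_{i,0}^{\pm},\phi_{j,r+m}^{\epsilon})=\sigma(x_{i,n}^{\pm},\phi_{j,r+m-ns}^{\epsilon}).$$
They vanish because $\phi_{j,r+m-ns}^{\epsilon}=0$ for $\epsilon n$ large.

If $l=i$, put $E=x_{i,-m}^{\pm}$, $F=x_{i,m}^{\mp}$, $K=k_i^{\pm1}$ and $y=x_{j,r+ms}^{\pm}$. Then $E,F,K$ satisfy the relations of $\U_{q_i}(sl_2)$, and for the adjoint action $F.y=0$ and $K.y=q_i^{1-s}y$. By lemma \ref{shift} and \eqref{gauss}, our element is $\sigma(E,y)=(-1)^sE^s.y$. It commutes with $F$ by (a) and (b) of section \ref{rk}.
\end{proof}

\section{Integrable representations and category $\Oc$}\label{int}

\subsection{The categories}
For a $\U$-module $V$ and $\lambda\in\Hlie^*$, let $V_{\lambda}$ be the subspace on which every $k_h$ acts by $q^{\lambda(h)}$.

\begin{defi}
$V$ is in the category $\Oc$ if it is the sum of the $V_{\lambda}$, these are finite dimensional, and the set of weights is bounded above. It is in $\Oint$ if moreover it is integrable, that is, each string $\mu+\ZZ\alpha_i$ contains finitely many weights.
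\end{defi}

\begin{lem}\label{crit}
For $V$ in $\Oc$ the following are equivalent: i) $V$ is integrable; ii) the $x_{i,0}^-$ are locally nilpotent on $V$; iii) the set of weights of $V$ is stable under the $s_i$.
\end{lem}

\begin{proof}
Clearly i) implies ii). The $x_{i,0}^+$ are always locally nilpotent, so ii) implies iii) by (c) of section \ref{rk}. Finally a subset of $\mu+\ZZ\alpha_i$ is finite if both it and its image under $s_i$ are bounded above.
\end{proof}

\subsection{Simple modules}
An \emph{$l$-weight} is an algebra morphism $\gamma:\U^0\to\CC$ such that $\gamma(k_h)=q^{\lambda(h)}$ for some $\lambda\in\Hlie^*$, called the weight of $\gamma$. We write $\gamma=(\lambda,\Psi)$, where $\Psi_i^{\pm}(z)=\gamma(\phi_i^{\pm}(z))$. The $l$-weights form a group for $(\lambda,\Psi)(\lambda',\Psi')=(\lambda+\lambda',\Psi\Psi')$.

By theorem \ref{tri} there is a nonzero universal module generated by a vector $v$ which is killed by the $x_{i,r}^+$ and on which $\U^0$ acts by $\gamma$. It has a unique simple quotient $L(\gamma)=\U^-.v$. Every simple object of $\Oc$ is of this form: take for $v$ an eigenvector of $\U^0$ of maximal weight.

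Let $P_l^+$ be the set of $l$-weights such that, for each $i$, the series $\Psi_i^{\pm}(z)$ are the expansions in $z^{\pm1}$ of $q_i^{\deg P_i}P_i(zq_i^{-1})/P_i(zq_i)$ for a polynomial $P_i$ with $P_i(0)=1$. The theorem of Chari-Pressley \cite{CP1} states that, for $\Glie=sl_2$, the module $L(\gamma)$ is finite dimensional if and only if $\gamma\in P_l^+$.

\begin{thm}[{\cite[Theorem 4.9]{H1}}]\label{class}
$L(\gamma)$ is in $\Oint$ if and only if $\gamma\in P_l^+$.
\end{thm}

\begin{proof}
We follow the method of \cite{CP2}, as does \cite{H1}. Let $L=L(\gamma)$ and let $\lambda$ be the weight of $\gamma$. The space $L_i=\bigoplus_kL_{\lambda-k\alpha_i}$ is the module generated by $v$ under $\U_{q_i}(\hat{sl_2})$, acting through the node $i$. It is simple. Indeed a weight vector of $L_i$ killed by the $x_{i,r}^+$ is killed by all the $x_{j,r}^+$, so it is a multiple of $v$. Thus $\gamma\in P_l^+$ if and only if all the $L_i$ are finite dimensional. This proves the ``only if'' part. Suppose now that $\gamma\in P_l^+$.

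We show that $\dim L_{\mu}<\infty$ by induction on the height of $\lambda-\mu$. Heights $0$ and $1$ are covered by the $L_i$. For larger height, fix $i$. The space $Z=L_{\mu+\alpha_i}$ is finite dimensional, so for some $N$ it is the sum of the $x_{j,r}^-L_{\mu+\alpha_i+\alpha_j}$ with $j\in I$, $|r|\leq N$. Let $Y$ be the sum of the $x_{j,r}^-L_{\mu+\alpha_j}$ with $j\in I$, $|r|\leq N+1$. Relation \eqref{quad} gives $x_{i,n\pm1}^-Z\subset x_{i,n}^-Z+Y$. So all the $x_{i,n}^-Z$ lie in the finite dimensional space $x_{i,0}^-Z+Y$. Summing over $i$, we get $\dim L_{\mu}<\infty$.

It remains to see that $f=x_{i,0}^-$ is locally nilpotent. Let $T\subset L$ be the space of vectors killed by a power of $f$; it contains $v$. Let $\mathcal{N}$ be the algebra of the $y\in\U$ with $yT\subset T$. If $y'=fy-c\,yf\in\mathcal{N}$ for a scalar $c$, then $y\in\mathcal{N}$: use $fyw=y'w+c\,yfw$ and induction on the least power of $f$ which kills $w\in T$. So \eqref{serre} and \eqref{fact} give $x_{j,r}^-\in\mathcal{N}$ for $j\neq i$. By \eqref{quad}, for $r\neq0$ and a suitable $c$, the element $fx_{i,r}^--c\,x_{i,r}^-f$ is a polynomial in the $x_{i,r'}^-$ with $|r'|<|r|$. So $x_{i,r}^-\in\mathcal{N}$ by induction on $|r|$. Hence $T\supset\U^-.v=L$.
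\end{proof}

\section{$q$-characters}\label{qcar}

Let $\mathcal{E}_l$ be the set of formal sums $\sum n_{\gamma}e(\gamma)$, $n_{\gamma}\in\ZZ$, which have finitely many terms of each weight and whose set of weights is bounded above. It is a commutative ring for $e(\gamma)e(\gamma')=e(\gamma\gamma')$. A module $V$ in $\Oc$ is the sum of the generalized eigenspaces $V_{\gamma}$ of $\U^0$, and its $q$-character is
$$\ch(V)=\sum_{\gamma}\dim(V_{\gamma})\,e(\gamma)\in\mathcal{E}_l.$$
The map $\chi_q$ of \cite{FR,H1} is $\ch$ with each $e(\gamma)$ written as a monomial in variables $Y_{i,a}^{\pm1},k_{\omega}$. This change of notation is injective and multiplicative, so we may work with $\ch$.

The Grothendieck group $\Rep$ of $\Oint$ consists of the sums $\sum_{\gamma\in P_l^+}n_{\gamma}L(\gamma)$ with $\sum n_{\gamma}e(\gamma)\in\mathcal{E}_l$. The subset $\Rep^+$ is defined by $n_{\gamma}\geq0$ for all $\gamma$. These sums may be infinite, as in \cite[section 5.3.3 and Theorem 5.15]{H1}. (Finiteness of length is a separate question, treated in \cite{H2} under further hypotheses.) Since $\ch(L(\gamma))$ is $e(\gamma)$ plus terms of lower weight, $\ch$ extends to an additive map $\Rep\to\mathcal{E}_l$. Looking at a term of maximal weight shows that this map is injective.

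\begin{prop}\label{plus}
$\ch(\Rep^+)$ is the set of $q$-characters of the modules in $\Oint$.
\end{prop}

\begin{proof}
For an element of $\Rep^+$, the module $\bigoplus L(\gamma)^{\oplus n_{\gamma}}$ is in $\Oc$, and it is integrable by lemma \ref{crit}.

The converse is a variant of \cite[Proposition 9.7]{K}. Let $V$ be in $\Oint$ and choose a maximal chain of submodules. It is closed under unions and intersections, and it induces a finite flag in each $V_{\lambda}$. Let $P\subset P'$ be a step of this flag. The largest member $A$ of the chain with $A_{\lambda}=P$ and the smallest member $A'$ with $A'_{\lambda}=P'$ are adjacent. So $\ch(V)$ is the sum of the $\ch(A'/A)$ over all adjacent pairs. Each $A'/A$ is simple by maximality and is in $\Oint$, so it is an $L(\gamma)$ with $\gamma\in P_l^+$.
\end{proof}

\section{Drinfel'd new coproduct and fusion product}\label{fus}

\subsection{Fusion product}

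\begin{thm}\label{main}
Let $C$ be any symmetrizable generalized Cartan matrix.

i) For $V,W$ in $\Oc$ there is a $\U$-module $V*W$ in $\Oc$ such that
$$\ch(V*W)=\ch(V)\,\ch(W).$$
It is integrable if $V$ and $W$ are.

ii) $\ch(\Rep)$ is a subring of $\mathcal{E}_l$, and $\Rep^+$ is stable under the induced product $*$ on $\Rep$. In particular, for $\gamma,\gamma'\in P_l^+$, all the coefficients of $L(\gamma)*L(\gamma')$ on the simple modules are non-negative.
\end{thm}

Part ii) is \cite[Corollary 6.1 and Theorem 6.2]{H1}.

\subsection{Coproduct}
The formulas below are Drinfel'd's, with the parameter $u$ introduced in \cite{H1}. That they respect \eqref{serre} for every $C$ is Damiani's theorem \cite{Da2}; here it follows from lemma \ref{shift}.

\begin{prop}\label{cop}
There is an algebra morphism $\Delta_u:\U\to(\U\otimes\U)((u))$ such that
\begin{align*}
\Delta_u(k_h)&=k_h\otimes k_h,\qquad \Delta_u(h_{i,m})=h_{i,m}\otimes1+u^m\,1\otimes h_{i,m},\\
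\Delta_u(x_{i,r}^+)&=x_{i,r}^+\otimes1+\sum_{l\geq0}u^{r+l}\,\phi_{i,-l}^-\otimes x_{i,r+l}^+,\\
\Delta_u(x_{i,r}^-)&=\sum_{l\geq0}u^l\,x_{i,r-l}^-\otimes\phi_{i,l}^++u^r\,1\otimes x_{i,r}^-.
\end{align*}
\end{prop}

\begin{proof}
In terms of currents, $\Delta_u(\phi_i^{\pm}(z))=\phi_i^{\pm}(z)\otimes\phi_i^{\pm}(uz)$ and
\begin{align*}
\Delta_u(x_i^+(z))&=x_i^+(z)\otimes1+\phi_i^-(z)\otimes x_i^+(uz),\\
\Delta_u(x_i^-(z))&=x_i^-(z)\otimes\phi_i^+(uz)+1\otimes x_i^-(uz).
\end{align*}
For a fixed sign, write these two summands, in this order, as $X'_i(z)$ and $X''_i(z)$. In all the products below, the coefficient of a monomial in $u$ and the variables of the currents is a finite sum.

\emph{Relations \eqref{hx}--\eqref{quad}.} Each summand satisfies \eqref{hx}. Each summand for $i$ satisfies \eqref{exch} with each summand for $j$: in one tensor factor the two currents satisfy \eqref{exch}, which is homogeneous in $(z,w)$, and in the other they commute. This gives \eqref{quad}.

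Now expand $[\Delta_u(x_i^+(z)),\Delta_u(x_j^-(w))]$ into four brackets. The terms $x_i^+(z)\otimes1$ and $1\otimes x_j^-(uw)$ commute. So do $\phi_i^-(z)\otimes x_i^+(uz)$ and $x_j^-(w)\otimes\phi_j^+(uw)$, since by \eqref{phix} their product in either order is
$$g_{i,j}(w/z)\;x_j^-(w)\phi_i^-(z)\otimes x_i^+(uz)\phi_j^+(uw).$$
The other two brackets add up to $\delta_{i,j}\delta(w/z)/(q_i-q_i^{-1})$ times
$$(\phi_i^+(z)-\phi_i^-(z))\otimes\phi_i^+(uz)+\phi_i^-(z)\otimes(\phi_i^+(uz)-\phi_i^-(uz)),$$
which is $\Delta_u(\phi_i^+(z)-\phi_i^-(z))$. This gives \eqref{pm}. So we have a morphism $\Delta_u:\tilde{\U}\to(\U\otimes\U)((u))$.

\emph{Serre relations.} By lemma \ref{red}, applied to the kernel of this morphism, it suffices to show that $T=\Delta_u(\sigma(x_{i,0}^{\pm},x_{j,r}^{\pm}))$ is zero. By lemma \ref{shift}, for every $n\in\ZZ$,
$$T=\sigma(X'_{i,n}+X''_{i,n},\;X'_{j,r-ns}+X''_{j,r-ns}).$$
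For $0\leq p\leq s$ and $e\in\{0,1\}$, let $T_{p,e}$ be the component of $T$ whose second tensor factor has degree $\pm(p\alpha_i+e\alpha_j)$. It does not depend on $n$. It collects the terms with $p$ factors $X''_{i,n}$ and $e$ factors $X''_{j,r-ns}$. For every node $l$ and mode $m$, the formulas show that
$$X'_{l,m}\in(\U\otimes\U)[[u]],\qquad X''_{l,m}\in u^m(\U\otimes\U)[[u]].$$
Hence
$$T_{p,e}\in u^{er+(p-es)n}(\U\otimes\U)[[u]]\quad\text{for all }n\in\ZZ,$$
and so $T_{p,e}=0$ unless $p=es$.

There remain $T_{0,0}=\sigma(X'_{i,0},X'_{j,r})$ and $T_{s,1}=\sigma(X''_{i,0},X''_{j,r})$. They vanish because the $X'$ alone, and the $X''$ alone, satisfy \eqref{serre}. Indeed, write \eqref{serre} with currents and substitute the $X'$, or the $X''$. One tensor factor is $1$ or a product of commuting currents $\phi$, and is the same in every term. The other factor then sums to the Serre relation of $\U$.
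\end{proof}

\subsection{Tensor products}
Let $V,W$ be in $\Oc$ and put $R=\CC[u^{\pm1}]$. The weights of $V\otimes W$ are bounded above and its weight spaces are finite dimensional. So $\Delta_u$ defines a $\CC((u))$-linear action of $\U$ on $V\otimes W\otimes\CC((u))$. The $R$-submodule
$$M=V\otimes W\otimes R$$
is stable under $\U^0$. It is not stable under $\U^{\pm}$ in general, but the denominators are bounded. This is a form of the rationality property of \cite{H2}; see also \cite{GTL}.

\begin{lem}\label{den}
For each $\lambda\in\Hlie^*$ there is a nonzero $D\in R$ such that
$$D\,\U^+.M_{\lambda}\subset M\quad\text{and}\quad D\,(\U^-.M)_{\lambda}\subset M.$$
\end{lem}

\begin{proof}
Call \emph{exponential polynomial} a linear combination of functions $r\mapsto r^kc^r$ on $\ZZ$, with $k\in\NN$ and $c\in\CC^*$. Fix $i$, a sign, and a weight space of $V$ or $W$. The restrictions of the $x_{i,r}^{\pm}$ to this space span a finite dimensional space of linear maps. By \eqref{hx}, a multiple of $\ad h_{i,1}$ acts on this span by $x_{i,r}^{\pm}\mapsto x_{i,r+1}^{\pm}$. This operator is onto, hence invertible. Its Jordan form shows that the matrix entries of $x_{i,r}^{\pm}$ are exponential polynomials in $r$. By \eqref{pm}, those of $\phi_{i,\pm l}^{\pm}$ are exponential polynomials in $l$ for $l\geq1$.

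Fix a weight $\mu$ of $M$. Modulo $R$, and up to a power of $u$, each matrix entry of $\Delta_u(x_{i,r}^{\pm})$ on $M_{\mu}$ therefore has the form
$$\sum_{l\geq1}f(l)\,f'(r\pm l)\,u^l,$$
where $f,f'$ are exponential polynomials which do not depend on $r$. As $r$ varies, these series stay in the span of finitely many series $\sum_{l\geq1}l^k(cu)^l$, which are rational functions. So there is a nonzero $D_{\mu}\in R$ such that $D_{\mu}\,x_{i,r}^{\pm}.M_{\mu}\subset M$ for all $i,r$ and both signs.

Let $D$ be the product of the $D_{\mu}$ over the finitely many weights $\mu\geq\lambda$ of $M$. Consider a word in the $x^+$ which starts from weight $\lambda$, or a word in the $x^-$ which ends at weight $\lambda$. If it acts nontrivially, it passes only through these weights, and at most once through each. So $D$ clears its denominators.
\end{proof}

\subsection{A $\CC[u^{\pm1}]$-form and its specialization}
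Define
$$N=\{v\in M\mid\U^+.v\subset M\},\qquad \Lambda=\U^-.N.$$
These are $R$-submodules of $V\otimes W\otimes\CC((u))$, graded by weight.

\begin{prop}\label{form}
$\Lambda$ is stable under $\U$. Each $\Lambda_{\lambda}$ is a free $R$-module of finite rank which spans the same $\CC(u)$-vector space as $M_{\lambda}$.
\end{prop}

\begin{proof}
By its definition, $N$ is stable under $\U^+$. It is stable under $\U^0$ because $\U^+\U^0.N=\U^0\U^+.N\subset\U^0.M=M$. So $\Lambda=\U^-\U^0\U^+.N=\U.N$ by \eqref{span}. Lemma \ref{den} gives
$$D\,M_{\lambda}\subset N_{\lambda}\subset\Lambda_{\lambda}\subset D^{-1}M_{\lambda},$$
and $R$ is a principal ideal domain.
\end{proof}

\subsection{Proof of theorem \ref{main}}
Put
$$V*W=\Lambda/(u-1)\Lambda.$$
By proposition \ref{form}, this is a $\U$-module whose weight spaces have the same dimensions as those of $V\otimes W$. So it is in $\Oc$. If $V$ and $W$ are integrable, the set of weights of $V\otimes W$ is stable under the $s_i$, and $V*W$ is integrable by lemma \ref{crit}.

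We compute its $q$-character by the classical comparison of two lattices. An element $y\in\U^0$ preserves $\Lambda_{\lambda}$ and $M_{\lambda}$. These span the same $\CC(u)$-vector space, so $y$ has the same trace on both, an element of $R$. At $u=1$ we find that $y$ has the same trace on $(V*W)_{\lambda}$ and on $M_{\lambda}/(u-1)M_{\lambda}=(V\otimes W)_{\lambda}$. On the latter space $k_h$ acts by $k_h\otimes k_h$ and $h_{i,m}$ by $h_{i,m}\otimes1+1\otimes h_{i,m}$. So $V_{\gamma'}\otimes W_{\gamma''}$ lies in the generalized eigenspace for $\gamma'\gamma''$, and
$$\sum_{\gamma}\dim\big((V*W)_{\gamma}\big)\,\gamma(y)
=\sum_{\gamma',\gamma''}\dim(V_{\gamma'})\dim(W_{\gamma''})\,(\gamma'\gamma'')(y).$$
Here $\gamma$ and $\gamma'\gamma''$ have weight $\lambda$, and the sums are finite. Distinct algebra morphisms $\U^0\to\CC$ are linearly independent. Hence $\ch(V*W)=\ch(V)\ch(W)$, which proves i).

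By i) and proposition \ref{plus}, $\ch(\Rep^+)$ is closed under multiplication. It contains $1$, the $q$-character of the trivial module. Every element of $\Rep$ is a difference of two elements of $\Rep^+$, and $\ch$ is injective on $\Rep$. This proves ii).\qed

\medskip

\noindent Remark: the construction involves no choice, and it is functorial. Indeed a pair of morphisms $V\to V'$, $W\to W'$ induces a $\U$-linear map which respects $M$, hence also $N$ and $\Lambda$. We do not assert that $*$ is associative on modules.

\subsection{Example}
Let $\Glie=sl_2$, and let $V=W=\CC v_0\oplus\CC v_1$ be the module with $x_r^-v_0=v_1$ and $x_r^+v_1=v_0$ for all $r$. Put $e_{kl}=v_k\otimes v_l$ and
$$\alpha=\frac{q^{-1}-qu}{1-u},\qquad\beta=\frac{q-q^{-1}u}{1-u}.$$
The action defined by $\Delta_u$ has poles at $u=1$:
$$\begin{array}{l|c|c|c|c}
 & e_{00} & e_{10} & e_{01} & e_{11}\\ \hline
x_r^+ & 0 & e_{00} & u^r\alpha\,e_{00} & e_{01}+u^r\beta\,e_{10}\\ \hline
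x_r^- & u^re_{01}+\beta\,e_{10} & u^re_{11} & \alpha\,e_{11} & 0
\end{array}$$
The module $N$ has basis $e_{00}$, $e_{10}$, $(1-u)e_{01}$, $(1-u)e_{11}$. The module $\Lambda$ has basis $e_{00}$, $e_{10}$, $e_{01}+\beta e_{10}$, $e_{11}$. In this last basis $\alpha$ and $\beta$ occur only through $\alpha+u^r\beta$, $u^r\alpha+\beta$ and $(u^r-1)\beta$. These are Laurent polynomials, so one can put $u=1$.

\end{document}
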